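\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\done}{\begin{flushright}$\blacksquare$\end{flushright}}
\theorembodyfont{\itshape} \theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\title{Sharp lower bounds for all energy levels of a Schr\"odinger operator on a loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A quantum particle moves on a closed curve of length $2\pi$ in the potential $g\kappa^2$, where $\kappa$ is the curvature and $g>0$. We find the optimal lower bound for each of its energy levels, for curves in Euclidean space and on spheres. For $j\ge2$ the $j$-th level is at least the smaller of those of the circle and of the regular $j$-gon. In Euclidean space with $g=1$ the bounds are $1,1,2,4,5,9,10,\dots$, the first being the recently proved ovals inequality. We extend that inequality to CAT($K$) manifolds, $0\le K<1$, in the sharp form $\lambda_1\ge\min\{(1-K)g,1\}$, by means of a comparison theorem between spherical and plane loops.
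\end{abstract}

\section{Introduction}

A smooth closed curve $\Gamma$ of length $2\pi$ with arc length $s$ and curvature $\kappa(s)$ gives rise to the operators
$$H_\Gamma=-\frac{\mathrm d^2}{\mathrm ds^2}+g\kappa^2(s)\quad\mathrm{in}\quad L^2([0,2\pi)),\qquad g>0,$$
with eigenvalues $\lambda_1\le\lambda_2\le\dots$. Most work concerns Euclidean curves, periodic boundary conditions and $g=1$. In this setting Benguria and Loss \cite{BL} conjectured that $\lambda_1\ge1$, a value taken by a family of ovals, and proved $\lambda_1\ge1/2$. For convex plane curves Linde raised the bound to about $0.608$ \cite{L1} and later to $0.81$ \cite{L2}. Burchard and Thomas \cite{BT} showed that the ovals are local minimizers, and Denzler \cite{D} that a global minimizer exists. Very recently Suragan obtained the bound $0.9618$ \cite{S1} and then proved the conjecture \cite{S2}. Smaller couplings had been treated earlier: $g\le1/4$ in the plane by Exner, Harrell and Loss \cite{EHL}, and $g=1/4$ for spherical curves by Friedrich \cite{F}.

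The Euclidean ground state is thus understood, and we go beyond it in two directions. First, we solve the minimization problem for every higher eigenvalue, at every coupling and every magnetic flux, and we identify the Euclidean minimizers. Second, we allow the ambient space to be curved. For the ground state on a sphere of curvature $K<1$ we show that the circle stays optimal up to $g=1/(1-K)$, while embedding the sphere in Euclidean space and applying \cite{S2} reaches only $g=1$. Suragan's theorem is an ingredient of our bound on $\lambda_1$, and we give no new proof of it. The bounds on the other eigenvalues do not use it.

\section{Statement of the result}

We fix $0\le K<1$ and write $M_K$ for the plane if $K=0$ and for the two-dimensional sphere of radius $1/\sqrt K$ if $K>0$. Let $M$ be a complete Riemannian manifold that is a CAT($K$) space, i.e., geodesic triangles of perimeter less than $2\pi/\sqrt K$ are no thicker than in $M_K$. Examples are $\R^n$ and all Cartan--Hadamard manifolds, with $K=0$, and the round spheres of curvature $K$.

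A `loop' $\Gamma$ is a smooth unit speed map $\gamma$ from $\Omega:=\R/2\pi\mathbb Z$ to $M$, and $\kappa=|\nabla_s\gamma'|$ is its geodesic curvature. Self-intersections are allowed. We impose the boundary condition
\begin{equation}\label{EqBC}
u(s+2\pi)=e^{2\pi i\beta}u(s)
\end{equation}
with a flux $\beta\in[-\frac12,\frac12]$, and we let $\nu_1\le\nu_2\le\dots$ be the numbers $|l+\beta|$, $l\in\mathbb Z$. In the periodic case $\beta=0$ we have $\nu_j=\lfloor j/2\rfloor$. The main theorem reads:

\begin{Theorem}\label{TheoremMain}
For every loop in $M$, every $g>0$ and every $\beta$,
\begin{align}
\lambda_1&\ge\min\{(1-K)g,\ 1\},\label{EqGround}\\
\lambda_j&\ge\min\{\nu_j^2+(1-K)g,\ j^2/4\}\qquad\text{for all }j\ge2.\label{EqHigher}
\end{align}
Let $M$ be $\R^n$ (for $K=0$) or the $n$-sphere of curvature $K$ (for $K>0$), with $n\ge2$. Then the right side of (\ref{EqHigher}) is the infimum of $\lambda_j$ over all loops. The same holds for (\ref{EqGround}) if $\beta=0$ or $(1-K)g\ge1$.
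\end{Theorem}

For the operator of Benguria and Loss ($K=0$, $g=1$, $\beta=0$) this means
$$\inf_\Gamma\lambda_{2k}=k^2,\qquad\inf_\Gamma\lambda_{2k+1}=k^2+1\qquad(k\ge1).$$
The ambient space enters the proof through a purely geometrical statement:

\begin{Theorem}\label{TheoremComparison}
For every loop in $M$ there is a closed convex plane curve of length $2\pi$ and class $C^{1,1}$ whose curvature $\tilde\kappa$, as a function of arc length, satisfies
$$\tilde\kappa(s)\le\frac{\kappa(s)}{\sqrt{1-K}}\quad\text{for almost all }s.$$
\end{Theorem}

The factor is optimal, since the circle of length $2\pi$ in $M_K$ has curvature $\sqrt{1-K}$. For $K=0$ the theorem is a known consequence of Reshetnyak's majorization theorem \cite{R}. Its integrated form $\int\kappa\ge2\pi\sqrt{1-K}$ is also known, see \cite{T,AB}. What is new is the pointwise bound for $K>0$, which we need for the ground state.

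In Euclidean space all minimizers can be listed:

\begin{Theorem}\label{TheoremEquality}
Let $M=\R^n$, $K=0$ and $j\ge2$. If $\nu_j^2+g<j^2/4$, only the circle gives equality in (\ref{EqHigher}). If $\nu_j^2+g>j^2/4$, no loop does. If $\nu_j^2+g=j^2/4$, equality holds exactly for the convex plane curves with
\begin{equation}\label{EqFamily}
\kappa(s)=\frac{\sqrt{1-\varepsilon^2}}{1+\varepsilon\cos j(s-s_0)},\qquad0\le\varepsilon<1,\quad s_0\in\Omega.
\end{equation}
\end{Theorem}

Both entries of the minimum in (\ref{EqHigher}) have a geometrical meaning. The first is the $j$-th eigenvalue of the circle. The second belongs to the regular $j$-gon, whose corners act as Dirichlet conditions. No closed polygon has only one side, and in (\ref{EqGround}) the doubled segment takes its place. At the critical coupling, which is $g=k+\frac14$ for $j=2k+1$ and $\beta=0$, the curves (\ref{EqFamily}) lead from the circle to the $j$-gon at constant energy. For $j=2$ they are the ovals of Benguria and Loss.

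In Euclidean space and on spheres, the one infimum that we do not determine is that of $\lambda_1$ when $\beta\ne0$ and $(1-K)g<1$. The natural guess $\min\{\beta^2+g,1\}$ is wrong already in the plane, as we show after the proofs.

\section{Proof of the results}

We write $\mean f=\frac1{2\pi}\int_\Omega f\di s$. By a `polygon' we mean a cyclic sequence of points joined by shortest geodesics of positive length. Its exterior angles are the angles in $[0,\pi]$ between incoming and outgoing directions. Besides Fenchel's theorem \cite{Fe,Bo} we use two results from the literature.

\begin{itemize}
\item[(S)] \cite[Theorem 1.1]{S2} For a closed $W^{2,2}$ curve of length $2\pi$ in $\R^n$ with curvature $\kappa$, and all $u\in H^1(\Omega)$, one has $\int_\Omega(|u'|^2+\kappa^2|u|^2)\di s\ge\int_\Omega|u|^2\di s$.
\item[(R)] \cite{R}, \cite[Chapter 9]{AKP} For a polygon of perimeter less than $2\pi/\sqrt K$ in a CAT($K$) space, $K\ge0$, there is a convex polygon in $M_K$ with the same side lengths whose exterior angles are not larger. It may degenerate to a doubled segment.
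\end{itemize}
Reshetnyak's theorem is usually stated as the existence of a $1$-Lipschitz map from a convex subset of $M_K$ that sends the boundary onto the given curve and preserves its arc length. Since the map does not increase distances, sides correspond to geodesics and the interior angles in $M_K$ are at least as large, which is (R).

We begin with the analytic part. For $j=1$ and $\beta=0$ the next lemma is essentially due to Exner, Harrell and Loss \cite{EHL}, and we follow their plan of finding a minimizer and integrating its Euler equation.

\begin{Lemma}\label{LemmaHill}
Let $f\in L^2(\Omega)$ be real with $\mean f=b>0$, and let $\mu_j(f)$ be the $j$-th eigenvalue of $-\mathrm d^2/\mathrm ds^2+f^2$ with the condition (\ref{EqBC}). Then for all $j\ge1$
$$\mu_j(f)\ge\min\{\nu_j^2+b^2,\ j^2/4\}.$$
Equality holds if and only if either $\nu_j^2+b^2<j^2/4$ and $f$ is constant, or $\nu_j^2+b^2=j^2/4$ and $f/b$ has the form (\ref{EqFamily}).
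\end{Lemma}

Proof of Lemma \ref{LemmaHill}: Let $Q_f(u)=\int_\Omega(|u'|^2+f^2|u|^2)\di s$, and let $\lambda$ be the infimum of $\mu_j(f)$ over all real $f\in L^2(\Omega)$ with mean $b$.

First, we show that $\lambda$ is attained if $\lambda<j^2/4$. Take a minimizing sequence $f_n$. The first $j$ orthonormal eigenfunctions are bounded in $H^1$. Along a subsequence they converge, uniformly and weakly in $H^1$, to orthonormal functions spanning a space $U$. Every normalized $u\in U$ is then such a limit of functions $u_n$ with $\limsup Q_{f_n}(u_n)\le\lambda$.

Suppose that $\|f_n\|_2\to\infty$ along a subsequence. We may assume that $f_n^2\di s/\|f_n\|_2^2$ converges weakly to a probability measure, and the integral of $|u|^2$ against this measure is zero. So all $u\in U$ vanish at a common point, and they satisfy $\int|u'|^2\le\lambda\int|u|^2$. The $j$-th Dirichlet eigenvalue of an interval of length $2\pi$ is $j^2/4$, so the min-max principle gives $\lambda\ge j^2/4$, a contradiction. Hence we may assume that $f_n$ has a weak limit $f$ in $L^2$. Then $\mean f=b$ and $f_nu_n\to fu$ weakly. Thus $Q_f(u)\le\lambda$ for all normalized $u\in U$, and $f$ is a minimizer.

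Second, let $f$ be any minimizer, with no assumption on the size of $\lambda$. Let $E$ be the eigenspace of $\lambda$, and $E_-$ the sum of the eigenspaces below $\lambda$. Suppose that some real $h\in L^2$ with $\mean h=0$ makes $\int fh|u|^2$ negative definite on $E$. For $v\in E_-$, $u\in E$ and $0<t<1$ we then have, with positive constants $c,c'$,
\begin{align*}
Q_{f+th}(v+u)-\lambda\|v+u\|^2\le{}&-c\|v\|^2-ct\|u\|^2\\
&+c't\|v\|(\|v\|+\|u\|)+c't^2\|u\|^2.
\end{align*}
This is negative definite for small $t$. As $\dim(E_-\oplus E)\ge j$, we get $\mu_j(f+th)<\lambda$, which is impossible.

Now consider the convex hull of the functions $f|u|^2-\mean{f|u|^2}$ with $u\in E$, $\|u\|=1$. It is a compact subset of a finite-dimensional subspace of $L^2$. It contains $0$, since otherwise the negative of its element of least norm would be such an $h$. Therefore
$$f\rho^2=C$$
for a constant $C$, where $\rho\ge0$ and $\rho^2$ is a convex combination of the functions $|u|^2$. Eigenfunctions are $C^1$ and have isolated zeroes, so $b>0$ implies $C>0$. Since $\rho^2$ is Lipschitz and $\rho^{-2}=f/C$ is integrable, $\rho$ has no zeroes. In particular $f$ is continuous.

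The function $\rho^2$ is a sum of squares of real solutions of $y''=(f^2-\lambda)y$. These solutions form a two-dimensional space, so we can write $\rho^2=y_1^2+y_2^2$ with two of them. With the constant $J=|y_1y_2'-y_1'y_2|$, differentiation gives
\begin{equation}\label{EqErmakov}
\rho''=(f^2-\lambda)\rho+J^2\rho^{-3}.
\end{equation}
Put $D=\mean{\rho^{-2}}$, $\nu=JD$ and $\tau(s)=D^{-1}\int_0^s\rho^{-2}$. The substitution $u(s)=\rho(s)w(\tau(s))$ preserves (\ref{EqBC}), and by (\ref{EqErmakov})
\begin{equation}\label{EqLiouville}
Q_f(u)-\lambda\|u\|^2=D^{-1}\int_0^{2\pi}\left(|w'(\tau)|^2-\nu^2|w(\tau)|^2\right)\di\tau.
\end{equation}
By the min-max principle $\mu_j(f)-\lambda$ and $\nu_j^2-\nu^2$ have the same sign. Hence $\nu=\nu_j$.

Third, we insert $f=C\rho^{-2}$ into (\ref{EqErmakov}) and find $\rho''+\lambda\rho=B^2\rho^{-3}$ with $B=\sqrt{C^2+J^2}$. This says that
$$Z(s)=\rho(s)\exp\left(iB\int_0^s\rho^{-2}\right)$$
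solves $Z''+\lambda Z=0$. As $\lambda>0$, the point $Z$ moves on an ellipse centered at the origin, and its argument grows by $\pi$ in every interval of length $\pi/\sqrt\lambda$. Its long-time mean angular velocity is therefore $\sqrt\lambda$. By the definition of $Z$ it is also $BD$. Since $CD=b$ and $JD=\nu_j$, we conclude that
\begin{equation}\label{EqPythagoras}
\lambda=\nu_j^2+b^2
\end{equation}
whenever a minimizer exists. Together with the first step this proves the inequality.

If equality holds for $f$, then $f$ is a minimizer, so (\ref{EqPythagoras}) holds and $\lambda\le j^2/4$. Moreover $\rho^2=|Z|^2$ is a multiple of $1+\varepsilon\cos2\sqrt\lambda(s-s_0)$ with $0\le\varepsilon<1$. If $\varepsilon>0$, periodicity forces $2\sqrt\lambda$ to be an integer. As $2\sqrt\lambda>2\nu_j\ge j-1$, this integer is $j$. So $f=C\rho^{-2}$ has the asserted form.

Conversely, a constant $f$ has $\mu_j(f)=\nu_j^2+b^2$. If $\lambda:=\nu_j^2+b^2=j^2/4$ and $f/b$ is given by (\ref{EqFamily}), then $\rho^2=1+\varepsilon\cos j(s-s_0)$ satisfies (\ref{EqErmakov}) with $J=\nu_j\sqrt{1-\varepsilon^2}$. Here $D=(1-\varepsilon^2)^{-1/2}$, and (\ref{EqLiouville}) gives $\mu_j(f)=\lambda$.
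\done

We turn to the geometry. Let $P$ be a nondegenerate convex polygon on the unit sphere in $\R^3$, positively oriented, with perimeter $2\pi m$, $0<m<1$. We list only its proper vertices $v_i$, whose exterior angles $\alpha_i$ lie in $(0,\pi)$. Let $L_i$ be the length of the side from $v_i$ to $v_{i+1}$, and $N_i$ the pole of that side for which $v\cdot N_i\ge0$ on $P$. The following inequality is the core of Theorem \ref{TheoremComparison}.

\begin{Lemma}\label{LemmaCone}
The vector
$$W=m^2\sum_i\alpha_iv_i-(1-m^2)\sum_iL_iN_i$$
satisfies $W\cdot N_l>0$ for every $l$.
\end{Lemma}

Proof of Lemma \ref{LemmaCone}: We carry the frame $(\gamma,T,N)$ of position, tangent and $N=\gamma\times T$ once around $P$, turning it continuously at each vertex. Let $\mathrm ds$ be the element of length, which vanishes during the turns, and $\mathrm d\alpha$ the element of angle, which vanishes along the sides. Then
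$$\mathrm d\gamma=T\di s,\qquad\mathrm dT=-\gamma\di s+N\di\alpha,\qquad\mathrm dN=-T\di\alpha.$$
Let $x,y,z$ be the scalar products of $\gamma,T,N$ with $N_l$. Then $x\ge0$, $x^2+y^2+z^2=1$ and
$$W\cdot N_l=m^2\int x\di\alpha-(1-m^2)\int z\di s.$$

The vector $N$ runs once around the polar polygon. This is a convex polygon in an open hemisphere with vertices $N_i$ and exterior angles $L_i$, so it encloses the area $2\pi(1-m)$. In particular $a:=\min z>-1$, and $z=1$ only while we are on the $l$-th side of $P$. In polar coordinates around $N_l$, the cosine of the radius of $N$ is $z$, and the polar angle has the differential
$$\frac{N_l\cdot(N\times\mathrm dN)}{1-z^2}=\frac{x\di\alpha}{1-z^2}.$$
Multiplying by $1-z$ and integrating gives the enclosed area. Thus
\begin{equation}\label{EqArea}
\int\mathrm d\sigma=2\pi(1-m),\qquad\text{where}\quad\mathrm d\sigma:=\frac{x\di\alpha}{1+z}\ge0.
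\end{equation}

Where $z<1$ we define $\chi\in[-\frac\pi2,\frac\pi2]$ by $(x,y)=\sqrt{1-z^2}\,(\cos\chi,\sin\chi)$. The frame equations give $\mathrm d\chi=-\mathrm ds+xz\di\alpha/(1-z^2)$, that is,
$$(1-z)\di s=z\di\sigma-(1-z)\di\chi.$$
We integrate the last term by parts. There are no boundary terms, because $z\to1$ at both ends. Since $-\chi\di z=\chi y\di\alpha=|\chi|\,|\mathrm dz|$, the result is
$$\int z\di s=2\pi m-\int z\di\sigma-\int|\chi|\,|\mathrm dz|.$$
Combining this with $\int x\di\alpha=\int(1+z)\di\sigma$ and (\ref{EqArea}), we obtain
\begin{equation}\label{EqW}
W\cdot N_l=\int(z-a)\di\sigma+(1-m^2)\int|\chi|\,|\mathrm dz|-2\pi(1-m)(m-a).
\end{equation}

Where $y\neq0$ we have $\mathrm d\sigma=\cot|\chi|\,|\mathrm dz|/(1+z)$. The first two terms in (\ref{EqW}) therefore add up to at least
$$(1-m^2)\int\bigl(|\chi|+q(z)\cot|\chi|\bigr)|\mathrm dz|,\qquad q(z):=\frac{z-a}{(1-m^2)(1+z)}.$$
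For $q>0$ the function $\psi+q\cot\psi$ has its only minimum on $(0,\frac\pi2]$ at $\sin^2\psi=\min\{q,1\}$. The minimal value is
$$G(q)=2\int_0^{\min\{\sqrt q,1\}}\sqrt{1-r^2}\di r.$$
For $z$ slightly above $a$ we have $q(z)<1$, and $|\chi|$ is the minimum point only if
$$1-z^2-x^2=\frac{(z-a)(1-z)}{1-m^2}.$$
During a turn $x$ is constant, and this quadratic equation has at most two roots $z$. Since $z$ changes only during turns and goes from $1$ to $a$ and back, we get the strict inequality
\begin{equation}\label{EqW2}
W\cdot N_l>2(1-m^2)\int_a^1G(q(z))\di z-2\pi(1-m)(m-a).
\end{equation}
For $0<r<1$ the set of $z\in[a,1]$ with $q(z)>r^2$ has length equal to the positive part of $2-(1+a)/(1-(1-m^2)r^2)$. By Fubini's theorem,
\begin{align*}
\int_a^1G(q(z))\di z&\ge2\int_0^1\sqrt{1-r^2}\left(2-\frac{1+a}{1-(1-m^2)r^2}\right)\di r\\
&=\pi-\frac{\pi(1+a)}{1+m}=\frac{\pi(m-a)}{1+m}.
\end{align*}
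So the right side of (\ref{EqW2}) is nonnegative.
\done

Lemma \ref{LemmaCone} allows us to shrink a spherical polygon while keeping its angles under control.

\begin{Lemma}\label{LemmaPolygon}
Fix finitely many numbers $\ell_i>0$ with sum $2\pi$, and numbers $\theta_i\ge0$. Call $m\in(0,1)$ admissible if the unit sphere contains a polygon with sides $m\ell_i$ and exterior angles at most $\sqrt{1-m^2}\,\theta_i$. If some number is admissible, there is a convex plane polygon, possibly degenerate, with sides $\ell_i$ and exterior angles at most $\theta_i$.
\end{Lemma}

Proof of Lemma \ref{LemmaPolygon}: Let $m$ be the infimum of the admissible numbers. If $m=0$, we take admissible numbers tending to zero and dilate the corresponding polygons to perimeter $2\pi$. A subsequence converges to a plane polygon with sides $\ell_i$ and exterior angles at most $\theta_i$, and (R) makes it convex.

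If $m>0$, then $m$ is admissible by compactness, and by (R) we can choose a convex polygon $P$ for it. If $P$ is a doubled segment, we place it in the plane, dilate it by $1/m$, and are done. We will show that $P$ cannot be nondegenerate.

Assume that it is, and use the notation of Lemma \ref{LemmaCone}. Vertices with exterior angle zero are regarded as marked points that divide the sides in fixed ratios. Starting from the initial frame of $P$, we draw the broken geodesic with sides $(1-t)L_i$ and turning angles $\tilde\alpha_i$ close to $\alpha_i$. Let $\mathcal R(t,\tilde\alpha)\in SO(3)$ take the initial frame to the final one. If $\mathcal R$ is the identity, we have a closed polygon with these data.

A change of the $i$-th angle rotates the rest of the broken geodesic around $v_i$, and a change of the $i$-th side rotates it around $N_i$. Identifying infinitesimal rotations with vectors, the differential of $\mathcal R$ at $(0,\alpha)$ is therefore
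$$(\delta t,\delta\alpha)\mapsto\sum_i\delta\alpha_i\,v_i-\delta t\sum_iL_iN_i.$$
It is onto, because the $v_i$ span $\R^3$. By Lemma \ref{LemmaCone}, $W$ lies in the interior of the cone generated by the $v_i$. Hence $W=(1-m^2)\sum c_iv_i$ with all $c_i>0$, and the vector
$$\delta t=1,\qquad\delta\alpha_i=\frac{m^2}{1-m^2}\,\alpha_i-c_i$$
is in the kernel of the differential. The implicit function theorem provides closed polygons with sides $(1-t)L_i$ and exterior angles $\alpha_i(t)$, where $\alpha_i(0)=\alpha_i$ and $\alpha_i'(0)=\delta\alpha_i$. With $m(t)=(1-t)m$ we find
$$\frac{\mathrm d}{\mathrm dt}\bigg|_{t=0}\frac{\alpha_i(t)}{\sqrt{1-m(t)^2}}=-\frac{c_i}{\sqrt{1-m^2}}<0.$$
So $m(t)<m$ is admissible for small $t>0$, contrary to the choice of $m$.
\done

Proof of Theorem \ref{TheoremComparison}: We inscribe in $\Gamma$ the polygon with vertices $\gamma(s_i)$, $s_i=2\pi i/p$, and let $p\to\infty$. Its perimeter is at most $2\pi$. Taylor expansion in normal coordinates shows that, uniformly in $i$, its sides are $\frac{2\pi}p(1+o(1))$ and its exterior angles are $\alpha_i=\frac{2\pi}p(\kappa(s_i)+o(1))$. We apply (R) to pass to $M_K$.

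If $K>0$, we rescale $M_K$ to the unit sphere. The perimeter becomes $2\pi m$ with $m\le\sqrt K$, so $m$ is admissible for $\theta_i=\alpha_i/\sqrt{1-K}$. Lemma \ref{LemmaPolygon} yields a convex plane polygon of perimeter $2\pi$ with sides $\frac{2\pi}p(1+o(1))$ and exterior angles at most $\theta_i$. If $K=0$, a dilation of the polygon given by (R) has these properties already.

Let $\phi_p(s)$ be the tangent angle of the plane polygon as a function of arc length, with $\phi_p(0)=0$. Then $\phi_p(s+2\pi)=\phi_p(s)+2\pi$ and $\int_\Omega e^{i\phi_p}\di s=0$. For $s\le s'\le s+2\pi$,
$$0\le\phi_p(s')-\phi_p(s)\le\frac1{\sqrt{1-K}}\int_s^{s'}\kappa+o(1).$$
By Helly's theorem a subsequence converges pointwise to a function $\phi$ with the same properties and no error term. Thus $\phi$ is Lipschitz, and it is the tangent angle of a closed convex curve with $\tilde\kappa=\phi'\le\kappa/\sqrt{1-K}$.
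\done

Proof of Theorem \ref{TheoremEquality}: We apply Lemma \ref{LemmaHill} to $f=\sqrt g\,\kappa$. By Fenchel's theorem $b^2=g\mean\kappa^2\ge g$, with equality only for convex plane curves. So equality in (\ref{EqHigher}) implies equality in the lemma, and then
$$\nu_j^2+b^2=\lambda_j\le\nu_j^2+g.$$
Hence $b^2=g$, the curve is plane and convex, and the lemma gives the stated alternatives. Conversely, the function (\ref{EqFamily}) has mean one and period $2\pi/j$. The tangent of a plane curve with this curvature turns by $2\pi/j$ in each period, so the curve closes because $j\ge2$. By the lemma these curves and the circle give equality in the stated cases.
\done

Proof of Theorem \ref{TheoremMain}: Let $\tilde\kappa$ be as in Theorem \ref{TheoremComparison}. Since $\mean{\tilde\kappa}=1$, the function $f=\sqrt g\,\kappa$ has $\mean f^2\ge(1-K)g$, and (\ref{EqHigher}) follows from Lemma \ref{LemmaHill}. If $u$ satisfies (\ref{EqBC}), then $v=|u|$ is periodic and $|v'|\le|u'|$. Therefore
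$$\int_\Omega\left(|u'|^2+g\kappa^2|u|^2\right)\di s\ge\min\{(1-K)g,1\}\int_\Omega\left(v'^2+\tilde\kappa^2v^2\right)\di s,$$
and (S) gives (\ref{EqGround}).

For sharpness it is enough to use loops in a totally geodesic copy of $M_K$. The circle has $\lambda_j=\nu_j^2+(1-K)g$. For $j\ge2$, $M_K$ also contains a regular $j$-gon of perimeter $2\pi$, which is a doubled segment if $j=2$. Modifying it near its vertices, we obtain for every small $\delta>0$ a loop on which $\kappa$ vanishes in $j$ disjoint intervals of length $2\pi/j-\delta$. The Dirichlet ground states of these intervals are admissible test functions for every $\beta$, so $\lambda_j\le\pi^2(2\pi/j-\delta)^{-2}$. This shows that $\inf\lambda_j\le j^2/4$, and also that $\inf\lambda_1\le\inf\lambda_2\le1$. All claims about the infima follow.
\done

Finally, we justify the remark at the end of Section 2. Let $g<1$. The constant in Hardy's inequality $\int s^2\phi'^2\ge\frac14\int\phi^2$ is sharp on every interval $(0,\delta)$. Hence there is a $\phi\in C_c^\infty(0,\pi)$, odd about $\pi/2$, with
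$$A:=\frac14\int_0^\pi\phi^2\di s-g\int_0^\pi\phi'^2\sin^2s\di s>0.$$
The plane arc of length $\pi$ with tangent angle $t\phi$ has a chord of length $\pi-\frac{t^2}2\int\phi^2+O(t^4)$. We close the arc along its chord, smooth the two corners at a cost $O(t^4)$ in length without changing the arc, and rescale to length $2\pi$. The test function that equals $\sin s$ on the arc and vanishes elsewhere gives
$$\lambda_1\le1-\frac{2A}{\pi}\,t^2+O(t^4)<1$$
for small $t>0$ and every $\beta$. So the bound $\lambda_1\ge\min\{\beta^2+g,1\}$ fails whenever $1-\beta^2\le g<1$.

\begin{thebibliography}{99}
\bibitem{AB} S. B. Alexander and R. L. Bishop, The Fary--Milnor theorem in Hadamard manifolds, Proc. Amer. Math. Soc. 126 (1998), 3427--3436.
\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, Alexandrov Geometry: Foundations, Amer. Math. Soc., 2024.
\bibitem{BL} R. D. Benguria and M. Loss, Connection between the Lieb--Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane, Contemp. Math. 362 (2004), 53--61.
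\bibitem{Bo} K. Borsuk, Sur la courbure totale des courbes ferm\'ees, Ann. Soc. Polon. Math. 20 (1947), 251--265.
\bibitem{BT} A. Burchard and L. E. Thomas, On an isoperimetric inequality for a Schr\"odinger operator depending on the curvature of a loop, J. Geom. Anal. 15 (2005), 543--563.
\bibitem{D} J. Denzler, Existence and regularity for a curvature dependent variational problem, arXiv:1301.6322.
\bibitem{EHL} P. Exner, E. M. Harrell and M. Loss, Optimal eigenvalues for some Laplacians and Schr\"odinger operators depending on curvature, Oper. Theory Adv. Appl. 108 (1999), 47--58.
\bibitem{Fe} W. Fenchel, \"Uber Kr\"ummung und Windung geschlossener Raumkurven, Math. Ann. 101 (1929), 238--252.
\bibitem{F} T. Friedrich, A geometric estimate for a periodic Schr\"odinger operator whose potential is the curvature of a spherical curve, arXiv:math/9904123.
\bibitem{L1} H. Linde, A lower bound for the ground state energy of a Schr\"odinger operator on a loop, Proc. Amer. Math. Soc. 134 (2006), 3629--3635.
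\bibitem{L2} H. Linde, An improved bound for the ground state of a Schr\"odinger operator on a loop, arXiv:2504.20229.
\bibitem{R} Yu. G. Reshetnyak, Inextensible mappings in a space of curvature no greater than $K$, Siberian Math. J. 9 (1968), 683--689.
\bibitem{S1} D. Suragan, An improved bound for the ovals problem, arXiv:2609.10775.
\bibitem{S2} D. Suragan, A proof of the ovals conjecture, arXiv:2611.31665.
\bibitem{T} E. Teufel, The isoperimetric inequality and the total absolute curvature of closed curves in spheres, Manuscripta Math. 75 (1992), 43--48.
\end{thebibliography}

\end{document}
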